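\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\be}{\boldsymbol{e}}

\begin{document}

\title[Double and multiple Ohno sums]{The double Ohno relation holds on a subspace of asymptotically full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
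The double Ohno relation of Hirose, Murahara, Onozuka, and Sato is a duality for $2^{k/2-1}$ of the $2^{k-2}$ admissible indices of even weight $k$.
We prove that, among linear combinations of admissible indices of any weight $k$, it holds on a subspace of codimension $O(1.995^k)$.
For every $n\ge2$, we also show that the $n$-fold Ohno sums of indices with entries at most $n+1$ satisfy exponentially many relations, while those with entries at most $n$ satisfy none.
Finally, we describe all relations among $n$-fold Ohno sums of a given weight in terms of multiple zeta values of lower weight.
\end{abstract}

\maketitle

\section{Introduction}
An index is a sequence $\bk=(k_1,\dots,k_r)$ of positive integers. It has weight $|\bk|:=k_1+\dots+k_r$ and depth $r$, and it is admissible if $r\ge1$ and $k_r\ge2$.
To an admissible index one attaches the multiple zeta value (MZV)
\[
 \zeta(\bk):=\sum_{0<m_1<\dots<m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}.
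\]
Let $\cI_k$ be the $\Q$-vector space whose basis is the set of admissible indices of weight $k$, so that $\dim\cI_k=2^{k-2}$ for $k\ge2$.
We put $\cI_0:=\Q\cdot\emptyset$ and $\zeta(\emptyset):=1$, and we extend all maps on indices linearly.
The symbol $\oplus$ denotes the entrywise sum, and $\{a\}^c$ denotes $c$ copies of $a$.

\begin{defn}[Dual index]
Encode an admissible index $\bk$ by the word $yx^{k_1-1}\cdots yx^{k_r-1}$.
Reversing this word and exchanging $x$ and $y$ gives the word of an admissible index, which we denote by $\bk^\dagger$.
\end{defn}

\begin{defn}[$n$-fold Ohno sum]
For $n\ge1$ and an admissible index $\bk$ of depth $r$, we put
\begin{align*}
 \cO^{(n)}(\bk)
 &:=\sum_{\be_1,\dots,\be_n\in\Z_{\ge0}^r}\zeta(\bk\oplus\be_1\oplus\dots\oplus\be_n)\,\xi_1^{|\be_1|}\cdots\xi_n^{|\be_n|}\\
 &\phantom{:}=\sum_{0<m_1<\dots<m_r}\ \prod_{j=1}^r\frac{m_j^{\,n-k_j}}{(m_j-\xi_1)\cdots(m_j-\xi_n)}.
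\end{align*}
\end{defn}

Ohno's relation \cite{Ohn} says that $\cO^{(1)}(\bk)=\cO^{(1)}(\bk^\dagger)$ for every admissible $\bk$.
In their study of further relations among the sums $\cO^{(1)}(\bk)$, Hirose, Murahara, Onozuka, and Sato found that this duality persists for $n=2$ on a special family of indices.

\begin{thm}[Double Ohno relation; \cite{HMOS}]\label{dor}
If
\[
 \bk=(\{2\}^{n_0},1,\{2\}^{n_1},3,\dots,\{2\}^{n_{2d-2}},1,\{2\}^{n_{2d-1}},3,\{2\}^{n_{2d}})
\]
with $d,n_0,\dots,n_{2d}\ge0$, then $\cO^{(2)}(\bk)=\cO^{(2)}(\bk^\dagger)$.
\end{thm}

There are $2^{k/2-1}$ such indices in even weight $k$, and none in odd weight.
Hirose, Sato, and Seki \cite{HSS} extended Theorem \ref{dor} to all admissible indices by adding correction terms, which are double Ohno sums of higher weight multiplied by powers of $\xi_1\xi_2$.
Murahara \cite{Mur} proved one of the families of relations for $n=1$ conjectured in \cite{HMOS}.
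We know of no $\Q$-linear relation among the $\cO^{(2)}(\bk)$ in the literature beyond Theorem \ref{dor}, and of none among the $\cO^{(n)}(\bk)$ for $n\ge3$.

Our first result shows that Theorem \ref{dor} gives an exponentially small part of the truth.

\begin{thm}\label{main1}
The double Ohno sums $\cO^{(2)}(\bk)$ with $|\bk|=k$ span a $\Q$-vector space of dimension $O(1.995^k)$.
In particular, the double Ohno relation
\[
 \cO^{(2)}(w)=\cO^{(2)}(w^\dagger)
\]
holds for all $w$ in a subspace of $\cI_k$ of codimension $O(1.995^k)$.
\end{thm}

\begin{rem}
The space $\{w-w^\dagger\mid w\in\cI_k\}$ has dimension $2^{k-3}-O(2^{k/2})$.
The number of independent double Ohno relations of weight $k$ is therefore $2^{k-3}-O(1.995^k)$, for both parities of $k$.
This is asymptotically the largest possible number. Theorem \ref{dor} gives at most $2^{k/2-2}$.
\end{rem}

The indices in Theorem \ref{dor} have entries at most $3$.
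Our second result shows that $n$-fold Ohno sums satisfy relations for every $n$, and it determines how large the entries have to be.
For $n\ge2$, let $\beta_n$ be the largest root of
\[
 x^3-(n+1)x^2+n-1.
\]
The signs at $-1,0,1,n,n+1$ show that $n<\beta_n<n+1$ and that the other two roots lie in $(-1,1)$.
Implied constants below may depend on $n$.

\begin{thm}\label{main2}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] The sums $\cO^{(n)}(\bk)$, where $\bk$ runs over the admissible indices with entries at most $n$, are linearly independent over $\R$.
\item[(ii)] The $n(n+1)^{r-1}$ sums $\cO^{(n)}(\bk)$, where $\bk$ is admissible of depth $r$ with entries at most $n+1$, span a $\Q$-vector space of dimension $O(r^n\beta_n^r)$.
\item[(iii)] There is $c_n>0$ such that, for all large $k$, the sums $\cO^{(n)}(\bk)$ with $|\bk|=k$ and entries at most $n+1$ satisfy at least $c_nk^{-1}(n+1)^{2k/(n+2)}$ independent $\Q$-linear relations.
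\end{enumerate}
\end{thm}

By definition, a relation $\cO^{(n)}(w)=0$ with $w\in\cI_k$ consists of infinitely many relations among MZVs of weight at least $k$.
Our third result replaces them by finitely many relations of smaller weight.

\begin{thm}\label{main3}
Let $n,k\ge2$. There are finitely many linear maps $\Psi\colon\cI_k\to\cI_a$ with $0\le a<k$, given explicitly by \eqref{psi}, such that $w\in\cI_k$ satisfies $\cO^{(n)}(w)=0$ if and only if $\zeta(\Psi(w))=0$ for all these maps.
\end{thm}

The proofs use difference equations in $\xi_1,\dots,\xi_n$.
For $n=1$, Okuda and Ueno \cite{OU} found such an equation and used it to expand Ohno sums in simpler series with MZV coefficients; this is the closest predecessor of Proposition \ref{formula} and Theorem \ref{main3}.
We obtain our equations by exchanging the factors of a non-commutative product.
This device comes from the theory of Yang--Baxter maps \cite{Ves} and from Borodin's isomonodromy transformations \cite{Bor}.
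Lemma \ref{comm} was suggested by the difference equation of Hirose, Maesaka, Seki, and Watanabe \cite{HMSW}, which produces only harmonic sums without entries $1$.

We prove Theorems \ref{main1}, \ref{main2}, and \ref{main3} in Sections 2, 3, and 4, respectively.
Section 5 records what is left open.

\section{Proof of Theorem \ref{main1}}
\subsection{Notation}
Fix $n\ge2$. We define the \emph{reduced weight} of an index by
\[
 W(\bk):=\sum_{j=1}^r\max(1,k_j-n).
\]
Then $W(\bk)\le|\bk|\le(n+1)W(\bk)$, and $W(\bk)<|\bk|$ if $\bk$ is admissible.

Let $\cA=\prod_{d\ge0}\cA_d$ be the completed free associative $\Q$-algebra on generators $P_1,\dots,P_n$ and $Q_1,Q_2,\dots$, where $\deg P_i=1$ and $\deg Q_e=e$.
Each $\cA_d$ is finite-dimensional, and we extend scalars degree by degree.
Put
\[
 L_0(u):=1+\sum_{e\ge1}\frac{Q_e}{u^e},\qquad L_i(u):=1+\frac{P_i}{u}\quad(1\le i\le n).
\]
Let $N=(N_1,\dots,N_n)$ be variables, later specialized to integers, and let $N_0:=0$. Put
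\[
 M(u;N):=L_n(u+N_n)\cdots L_1(u+N_1)L_0(u),\qquad
 \Delta:=\prod_{0\le j<i\le n}(N_i-N_j).
\]
Let $\cR_d$ be the $\Q$-span of the products of $d$ factors of the form $(N_i-N_j)^{-1}$.

We call a series $F(u)=1+F_1(u)+F_2(u)+\cdots$ \emph{balanced} if each $F_d(u)$ is a finite sum of terms
\[
 \frac{cf}{(u+N_i)^e}\qquad(0\le i\le n,\quad 1\le e\le d,\quad f\in\cA_d,\quad c\in\cR_{d-e}).
\]
By partial fractions, a product of balanced series is balanced.
We call an operator on $\cA$ depending on a parameter $v$ \emph{standard} if it has the form $1+\sum_{e\ge1}\rho_ev^{-e}$, where $\rho_e$ is $\Q$-linear, is independent of $v$, and raises the degree by $e$.
The standard operators form a group.

\subsection{Preliminaries on factorization}
\begin{lem}\label{fact}
Let $i_1,\dots,i_s\in\{0,\dots,n\}$ be distinct.
Let $F(u)$ be balanced, with poles only at $-N_{i_1},\dots,-N_{i_s}$, all of them at most simple except possibly the one at $0$.
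Then there is a unique factorization $F=F^{(1)}\cdots F^{(s)}$ in which $F^{(\nu)}$ is balanced and has a pole only at $-N_{i_\nu}$, at most simple if $i_\nu\ne0$.
\end{lem}
\begin{proof}
In degree $d$, the required identity is
\begin{equation}\label{rec}
 F_d-G_d=F^{(1)}_d+\dots+F^{(s)}_d,
\end{equation}
where $G_d$ is a sum of products of two or more components of positive degree, taken from different factors.
Suppose that the components of degree less than $d$ have been determined.
Then $G_d$ has the form required of a balanced series in degree $d$.
Its pole at $-N_i$ is at most simple for $i\ne0$, because only one factor is singular there.
Hence \eqref{rec} has exactly one solution of the required form: $F_d^{(\nu)}$ is the principal part of $F_d-G_d$ at $-N_{i_\nu}$.
\end{proof}

For $0\le j<i\le n$, apply the lemma to $L_j(u+N_j)L_i(u+N_i)$ with $(i_1,i_2)=(i,j)$.
After shifting $u$ and writing $v=N_i-N_j$, we get
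\begin{equation}\label{swap}
 L_j(u)L_i(u+v)=\widetilde L_i(u+v)\widetilde L_j(u).
\end{equation}
By \eqref{rec}, the coefficients of $\widetilde L_i$ and $\widetilde L_j$ involve only $v$ and the generators occurring in $L_i$ and $L_j$.
Let $R_{ij}(v)$ be the continuous algebra endomorphism that sends the coefficients of $L_i,L_j$ to the corresponding coefficients of $\widetilde L_i,\widetilde L_j$, and fixes the other generators.

Since the factors are balanced, $R_{ij}(v)$ maps a generator of degree $e$ into $\prod_{d\ge e}v^{e-d}\cA_d$.
The component with $d=e$ is the generator itself, because all poles of $G_d$ have order less than $d$.
Thus $R_{ij}(v)$ is a standard operator, and in particular an automorphism.

\begin{lem}\label{comm}
Let $1\le j<i\le n$, and write $R_{ij}(v)=1+\sum_{e\ge1}\rho_ev^{-e}$. Then $\rho_1$ commutes with $R_{ij}(v)$.
\end{lem}
\begin{proof}
Put $R:=R_{ij}(v)$, $\widetilde P_i:=R(P_i)$, $\widetilde P_j:=R(P_j)$, and $Z:=P_i+P_j$.
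Equation \eqref{swap} becomes
\[
 (u+P_j)(u+v+P_i)=(u+v+\widetilde P_i)(u+\widetilde P_j).
\]
Comparing coefficients in $u$, we find
\[
 \widetilde P_i+\widetilde P_j=Z,\qquad v(\widetilde P_j-P_j)=P_jP_i-\widetilde P_i\widetilde P_j.
\]
Hence $\rho_1(P_j)=[P_j,Z]$ and $\rho_1(P_i)=[P_i,Z]$.
As $R$ is multiplicative, $\rho_1$ is a derivation.
It therefore equals $[\,\cdot\,,Z]$ on the closed subalgebra generated by $P_i,P_j$, and it kills the other generators.
The automorphism $R$ preserves this subalgebra, and fixes $Z$ and the other generators.
So the derivations $R^{-1}\rho_1R$ and $\rho_1$ agree on all generators.
\end{proof}

A second application of Lemma \ref{fact}, with the order $n,n-1,\dots,0$, gives a continuous algebra endomorphism $E$ over $\Q(N)$ such that
\[
 E(M(u;N))=1+\sum_{i=1}^n\frac{P_i}{u+N_i}+\sum_{e\ge1}\frac{Q_e}{u^e},
 \qquad E(\cA_d)\subset\prod_{d'\ge d}\cR_{d'-d}\otimes\cA_{d'}.
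\]
Let $Y_1,Y_2,\dots$ be non-commuting variables.
Define a continuous $\Q(N)$-algebra homomorphism $\pi$, with values in $\Q(N)\langle\!\langle Y_1,Y_2,\dots\rangle\!\rangle$, by the partial fraction decomposition
\[
 \sum_{k\ge1}\frac{u^{n-k}\,Y_k}{(u+N_1)\cdots(u+N_n)}
 =\sum_{i=1}^n\frac{\pi(P_i)}{u+N_i}+\sum_{e\ge1}\frac{\pi(Q_e)}{u^e}.
\]
Then
\begin{equation}\label{theta}
 \pi E(M(u;N))=1+\sum_{k\ge1}\frac{u^{n-k}\,Y_k}{(u+N_1)\cdots(u+N_n)}.
\end{equation}
For $f\in\cA$, let $\langle\bk,f\rangle\in\Q(N)$ be the coefficient of $Y_{k_1}\cdots Y_{k_r}$ in $\pi E(f)$.
We extend this pairing bilinearly, allowing real coefficients in $f$.

\begin{lem}\label{pair}
Let $f\in\cA_d$. Then $\langle\bk,f\rangle$ is homogeneous of degree $d-|\bk|$, and $\Delta^{2|\bk|}\langle\bk,f\rangle$ is a polynomial.
If $d>W(\bk)$, then $\langle\bk,f\rangle=0$.
\end{lem}
\begin{proof}
The coefficient of $Y_k$ in $\pi(P_i)$ is $(-N_i)^{n-k}\prod_{1\le j\le n,\,j\ne i}(N_j-N_i)^{-1}$.
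The coefficient of $Y_k$ in $\pi(Q_e)$ is the Taylor coefficient of $u^{k-n-e}$ in $\prod_{j=1}^n(u+N_j)^{-1}$.
Thus, for any generator of degree $e$, the coefficient of $Y_k$ in its image is homogeneous of degree $e-k$, has denominator dividing $\Delta^k$, and vanishes unless $e\le\max(1,k-n)$.

It follows that, for $f'\in\cA_{d'}$, the coefficient of $Y_{k_1}\cdots Y_{k_r}$ in $\pi(f')$ is homogeneous of degree $d'-|\bk|$, has denominator dividing $\Delta^{|\bk|}$, and vanishes unless $d'\le W(\bk)$.
Apply this to the components of $E(f)$.
Only those with $d\le d'\le W(\bk)$ contribute.
Their scalar factors lie in $\cR_{d'-d}$, so they have degree $d-d'$ and denominator dividing $\Delta^{|\bk|}$.
\end{proof}

\subsection{Values at negative integers}
We write $\cO^{(n)}(w;-N)$ for the value of $\cO^{(n)}(w)$ at $\xi_i=-N_i$.

\begin{lem}\label{uniq}
If $\cO^{(n)}(w;-N)=0$ for all integers $0<N_1<\dots<N_n$, then $\cO^{(n)}(w)=0$.
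\end{lem}
\begin{proof}
The series over $m_1,\dots,m_r$ is holomorphic on the domain $\operatorname{Re}\xi_i<1$ $(1\le i\le n)$.
It is bounded when all $\operatorname{Re}\xi_i\le0$, since then $|m/(m-\xi_i)|\le1$.
By the Blaschke condition, a bounded holomorphic function on the left half-plane that vanishes at all but finitely many negative integers is zero.
Apply this to $\xi_n,\xi_{n-1},\dots,\xi_1$ in turn.
\end{proof}

For $0\le j<i\le n$, put
\[
 A_i(u):=L_n(u)L_{n-1}(u)\cdots L_i(u),\qquad
 S_{ij}(v):=R_{nj}(v)R_{n-1,j}(v)\cdots R_{ij}(v).
\]
By \eqref{swap}, the factors of $S_{ij}(v)$ move $L_j$ successively past $L_i,\dots,L_n$. Hence
\begin{equation}\label{move}
 S_{ij}(v)\bigl(A_i(u+v)L_j(u)\bigr)=L_j(u)A_i(u+v).
\end{equation}
Moreover, $S_{ij}(v)$ fixes $L_b$ whenever $b<i$ and $b\ne j$.
Define standard operators $T_{ij}(v)=1+\sum_{e\ge1}T_{ij,e}v^{-e}$ by
\[
 T_{i0}(v)^{-1}(f):=A_i(v)\cdot S_{i0}(v)(f),\qquad T_{ij}(v)^{-1}:=S_{ij}(v)\quad(j\ge1).
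\]
For integers $0\le N_1\le\dots\le N_n$, put
\begin{equation}\label{U}
 U(N):=U_n\cdots U_1,\qquad
 U_i:=\prod_{N_i\ge h>N_{i-1}}T_{i,i-1}(h-N_{i-1})\cdots T_{i1}(h-N_1)T_{i0}(h),
\end{equation}
where $h$ decreases from left to right. Put also
\[
 \Pi_\Lambda(N):=M(1;N)M(2;N)\cdots M(\Lambda;N)\in\cA.
\]
Since $M(m;N)=1+O(1/m)$ coefficientwise, each coefficient of $\Pi_\Lambda(N)$ is bounded by a power of $\log\Lambda$ as $\Lambda\to\infty$.
We write $f_\Lambda\approx f'_\Lambda$ if every coefficient of $f_\Lambda-f'_\Lambda$ tends to $0$.

\begin{lem}\label{shift}
For integers $0\le N_1\le\dots\le N_n$, we have $\Pi_\Lambda(N)\approx U(N)\Pi_\Lambda(0)$.
\end{lem}
\begin{proof}
Fix $i$, and put
\[
 N^{(h)}:=(N_1,\dots,N_{i-1},h,\dots,h),\qquad B(m):=L_{i-1}(m+N_{i-1})\cdots L_0(m).
\]
Then $M(m;N^{(h)})=A_i(m+h)B(m)$.
Let $h>N_{i-1}$. By \eqref{move}, the automorphism
\[
 S:=S_{i0}(h)S_{i1}(h-N_1)\cdots S_{i,i-1}(h-N_{i-1})
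\]
sends $A_i(m+h)B(m)$ to $B(m)A_i(m+h)$. Since $S$ does not depend on $m$, we obtain
\begin{align*}
 A_i(h)\cdot S\bigl(\Pi_\Lambda(N^{(h)})\bigr)
 &=A_i(h)B(1)A_i(1+h)\cdots B(\Lambda)A_i(\Lambda+h)\\
 &=\Pi_\Lambda(N^{(h-1)})A_i(\Lambda+h)\approx\Pi_\Lambda(N^{(h-1)}).
\end{align*}
Inverting the operator on the left gives
\[
 \Pi_\Lambda(N^{(h)})\approx T_{i,i-1}(h-N_{i-1})\cdots T_{i0}(h)\,\Pi_\Lambda(N^{(h-1)}).
\]
The lemma follows by using this for $i=1,\dots,n$ and $h=N_{i-1}+1,\dots,N_i$.
\end{proof}

Define $X_e\in\cA_e$ by $M(u;0)=1+\sum_{e\ge1}X_eu^{-e}$, and put $X_{\bl}:=X_{l_1}\cdots X_{l_s}$ for any index $\bl=(l_1,\dots,l_s)$, possibly empty. Then
\[
 \Pi_\Lambda(0)=\sum_{\bl}\zeta_\Lambda(\bl)X_{\bl},\qquad
 \zeta_\Lambda(\bl):=\sum_{0<m_1<\dots<m_s\le\Lambda}\frac1{m_1^{l_1}\cdots m_s^{l_s}}.
\]
We use the harmonic regularization \cite{IKZ}: the sum $\zeta_\Lambda(\bl)$ equals a polynomial in $\log\Lambda+\gamma$ up to $o(1)$, where $\gamma$ is Euler's constant.
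The constant term of this polynomial is $\zeta(\operatorname{reg}\bl)$, where $\operatorname{reg}\bl\in\cI_{|\bl|}$ is the constant term of $\bl$ written as a polynomial in $(1)$ for the harmonic product.
Put
\[
 \Phi:=\sum_{a\ge0}\Phi_a,\qquad \Phi_a:=\sum_{|\bl|=a}\zeta(\operatorname{reg}\bl)X_{\bl}.
\]

\begin{prop}\label{formula}
For a linear combination $w$ of admissible indices and integers $0<N_1<\dots<N_n$, we have
\[
 \cO^{(n)}(w;-N)=\langle w,U(N)\Phi\rangle,
\]
where the rational function on the right is evaluated at $N$.
\end{prop}
\begin{proof}
By \eqref{theta}, $\langle\bk,\Pi_\Lambda(N)\rangle$ is the part $m_r\le\Lambda$ of the series for $\cO^{(n)}(\bk;-N)$.
By Lemma \ref{pair}, the pairing with $w$ involves only finitely many degrees.
Lemma \ref{shift} therefore shows that $\langle w,\Pi_\Lambda(N)\rangle$ is, up to $o(1)$, a polynomial in $\log\Lambda+\gamma$ with constant term $\langle w,U(N)\Phi\rangle$.
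As the series converges, this polynomial is constant.
\end{proof}

By a \emph{monomial} we mean a formal word $g=g_n\cdots g_1$, where $g_i$ is a possibly empty word in the symbols $T_{ij,e}$ with $0\le j<i$ and $e\ge1$.
Its degree is the sum of the $e$'s, and it acts on $\cA$ by composition.
Expanding \eqref{U} formally gives
\begin{equation}\label{expand}
 U(N)=\sum_gH_g(N)\,g,\qquad H_g(N)\in\Q.
\end{equation}

\subsection{Counting the conditions}
\begin{prop}\label{count}
The sums $\cO^{(n)}(\bk)$ with $W(\bk)\le W$ span a $\Q$-vector space of dimension $O(W^n\beta_n^W)$.
\end{prop}
\begin{proof}
Let $\cM_d\subset\cA_d$ be the $\Q$-span of the elements $g(X_{\bl})$ with $\deg g+|\bl|=d$.
We first show that $\dim\cM_d=O(\beta_n^d)$.

For $1\le j<n$ we have $T_{nj}(v)=R_{nj}(v)^{-1}$, so $T_{nj,1}$ commutes with every $T_{nj,e}$ by Lemma \ref{comm}.
We may therefore restrict to those $g_n$ that contain no consecutive pair $T_{nj,e}T_{nj,1}$ with $j\ge1$ and $e\ge2$.
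Two such pairs cannot overlap. By inclusion--exclusion, the remaining words $g_n$, counted by degree, have generating function
\[
 \left(1-\frac{nt}{1-t}+\frac{(n-1)t^3}{1-t}\right)^{-1}=\frac{1-t}{1-(n+1)t+(n-1)t^3}.
\]
Counting all $g_{n-1},\dots,g_1$ and all $\bl$, we see that $\dim\cM_d$ is at most the coefficient of $t^d$ in
\[
 \frac{1-t}{1-(n+1)t+(n-1)t^3}\cdot\frac{1-t}{1-2t}\cdot\prod_{i=1}^{n-1}\frac{1-t}{1-(i+1)t}.
\]
The only pole of this function in $|t|<1/n$ is a simple pole at $1/\beta_n$. This proves the bound on $\dim\cM_d$.

Now let $w$ be a $\Q$-linear combination of admissible indices of reduced weight at most $W$, and suppose that
\begin{equation}\label{system}
 \langle w,f\rangle=0\quad\text{in }\Q(N)\qquad\text{for all }f\in\cM_0\oplus\dots\oplus\cM_W.
\end{equation}
By \eqref{expand}, the component of $U(N)\Phi$ of degree $d$ lies in $\R\otimes\cM_d$.
By Lemma \ref{pair}, the components with $d>W$ pair to zero with $w$.
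Hence Proposition \ref{formula} and Lemma \ref{uniq} give $\cO^{(n)}(w)=0$.

The indices in $w$ have weight at most $(n+1)W$.
By Lemma \ref{pair}, $\Delta^{2(n+1)W}\langle w,f\rangle$ is thus a polynomial of degree $O(W)$ in $n$ variables.
So each $f$ imposes $O(W^n)$ rational linear conditions on $w$.
Letting $f$ run over a basis, we find that the system \eqref{system} has rank $O(W^n\beta_n^W)$.
\end{proof}

For $n=2$, a typical index of weight $k$ has reduced weight about $5k/8$, and $\beta_2^{5/8}<3^{5/8}<2$.
The following proof makes this comparison quantitative.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $n=2$ and $\omega:=0.652$.
We have $\beta_2<2.88$ and $2.88^{\omega}<1.994$.
By Proposition \ref{count}, the double Ohno sums with $W(\bk)\le\omega k$ span a space of dimension $O(k^2\,1.994^k)$.

It remains to count the indices of weight $k$ with $W(\bk)>\omega k$.
Put $t:=0.4335$ and $z:=1.25$. Then
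\[
 \kappa:=\sum_{j\ge1}t^jz^{\max(1,j-2)}=z\left(t+t^2+\frac{t^3}{1-zt}\right)<0.9991.
\]
The sum of $t^{|\bk|}z^{W(\bk)}$ over all indices is therefore $(1-\kappa)^{-1}<\infty$.
Each index to be counted contributes at least $(tz^\omega)^k$ to this sum, and $tz^\omega>0.5013>1/1.995$.
Hence there are $O(1.995^k)$ such indices, which proves the first assertion.
The second follows because the map $w\mapsto\cO^{(2)}(w-w^\dagger)$ on $\cI_k$ then has rank $O(1.995^k)$.
\end{proof}

\section{Proof of Theorem \ref{main2}}
We need the linear independence of nested sums. The argument is standard; compare Bouillot \cite{Bou}.

Let $K$ be a field of characteristic $0$.
Let $a_1,\dots,a_s\in K$ be pairwise incongruent modulo $\Z$, none of them a negative integer.
For a word $\alpha=(j_1,e_1)\cdots(j_r,e_r)$ with $1\le j_\nu\le s$ and $e_\nu\ge1$, put
\[
 \Sigma_\alpha(h):=\sum_{h\ge m_1\succ\dots\succ m_r\ge1}\ \prod_{\nu=1}^r\frac1{(m_\nu+a_{j_\nu})^{e_\nu}},\qquad\Sigma_\emptyset(h):=1.
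\]
Here each $\succ$ is either $>$ or $\ge$, according to an arbitrary choice fixed for each $\alpha$.

\begin{lem}\label{indep}
If a finite sum $\sum_\alpha c_\alpha(h)\Sigma_\alpha(h)$ with $c_\alpha\in K(h)$ vanishes for all large integers $h$, then all $c_\alpha$ are zero.
\end{lem}
\begin{proof}
By partial fractions, $\Sigma_\alpha$ is the corresponding sum with strict inequalities plus a $K$-linear combination of strict sums for shorter words.
We may thus assume that all inequalities are strict.
For a letter $x=(j,e)$, put $\varphi_x(h):=(h+a_j)^{-e}$. Then
\[
 \Sigma_{x\alpha}(h)=\Sigma_{x\alpha}(h-1)+\varphi_x(h)\Sigma_\alpha(h-1).
\]

Suppose that there is a non-trivial relation.
Choose one in which the maximal length $r$ of a word is as small as possible and, subject to this, the number of words of length $r$ is as small as possible.
Then $r\ge1$, and we may assume that $c_{x_0\alpha_0}=1$ for some word $x_0\alpha_0$ of length $r$.
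Subtracting the relation at $h-1$ from the one at $h$ gives
\[
 \sum_\alpha\Bigl(c_\alpha(h)-c_\alpha(h-1)+\sum_xc_{x\alpha}(h)\varphi_x(h)\Bigr)\Sigma_\alpha(h-1)=0.
\]
This relation has fewer words of length $r$, so it is trivial.
Therefore $c_\alpha$ is constant for every $\alpha$ of length $r$, and
\[
 \sum_xc_{x\alpha_0}\varphi_x(h)=c_{\alpha_0}(h-1)-c_{\alpha_0}(h).
\]
Write $x_0=(j,e)$. In the partial fraction decomposition of each side, add up the coefficients of $(h+a)^{-e}$ over $a\in a_j+\Z$.
The left side gives $1$ and the right side gives $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) Let $w\ne0$ be a real linear combination of admissible indices with entries at most $n$, and suppose that $\cO^{(n)}(w)=0$.
Put $a_i:=i/(n+1)$, and specialize $\xi_i=-a_i-h$ with an integer $h\ge0$.
For $1\le k\le n$,
\[
 \frac{u^{n-k}}{\prod_{i=1}^n(u+a_i+h)}=\sum_{i=1}^n\frac{c_{ki}(h)}{u+a_i+h},\qquad
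 c_{ki}(h):=\frac{(-a_i-h)^{n-k}}{\prod_{j\ne i}(a_j-a_i)}.
\]
The matrix $(c_{ki}(h))$ is invertible by Vandermonde's determinant.
Put $C(m):=1+\sum_iP_i/(m+a_i)$.
It follows that there are polynomials $p_\alpha\in\R[h]$, indexed by finitely many words $\alpha$ in $P_1,\dots,P_n$ and not all zero, such that
\begin{equation}\label{limit}
 \lim_{\Lambda\to\infty}\sum_\alpha p_\alpha(h)\,[\alpha]\bigl(C(h+1)\cdots C(\Lambda)\bigr)=0\qquad(h\ge0).
\end{equation}
Here $[\alpha]$ extracts the coefficient of $\alpha$.

Put $G_\Lambda:=C(1)\cdots C(\Lambda)$, so that the product in \eqref{limit} is $C(h)^{-1}\cdots C(1)^{-1}G_\Lambda$.
Identify $P_i$ with the letter $(i,1)$, and write $\ell(\alpha)$ for the length of $\alpha$.
The coefficient of $\alpha$ in $C(h)^{-1}\cdots C(1)^{-1}$ is $(-1)^{\ell(\alpha)}\Sigma_\alpha(h)$, with all inequalities weak.
Thus the sum in \eqref{limit} equals
\[
 \sum_\alpha b_{\alpha,\Lambda}(h)\Sigma_\alpha(h),\qquad
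 b_{\alpha,\Lambda}:=(-1)^{\ell(\alpha)}\sum_{\alpha'}p_{\alpha\alpha'}\cdot[\alpha']G_\Lambda.
\]
The families $(b_{\alpha,\Lambda})_\alpha$ lie in a finite-dimensional real vector space independent of $\Lambda$.
By Lemma \ref{indep}, such a family is determined linearly by the values of the above sum at finitely many fixed $h$.
Hence \eqref{limit} forces $b_{\alpha,\Lambda}\to0$ for every $\alpha$.
But if $\alpha$ is a longest word with $p_\alpha\ne0$, then $b_{\alpha,\Lambda}=(-1)^{\ell(\alpha)}p_\alpha$ for all $\Lambda$. This is a contradiction.

(ii) These indices have reduced weight $r$, so Proposition \ref{count} applies.

(iii) Write $k-2=j(n+2)+c$ with $0\le c\le n+1$.
Consider the indices $(\bl,\{1\}^c,2)$, where $\bl\in\{1,\dots,n+1\}^{2j}$ and $|\bl|=j(n+2)$. They have weight $k$.
Let $b_s$ be the number of elements of $\{1,\dots,n+1\}^j$ with sum $s$.
Since $b_s=b_{j(n+2)-s}$, the Cauchy--Schwarz inequality shows that the number of our indices is
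\[
 \sum_sb_s^2\ge\frac{(n+1)^{2j}}{nj+1}.
\]
By (ii), their $n$-fold Ohno sums span a space of dimension $O(j^n\beta_n^{2j})$.
As $\beta_n<n+1$, this dimension is less than half the number of indices when $k$ is large. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{main3}}
For a monomial $g=g_n\cdots g_1$, the coefficient in \eqref{expand} is $H_g=H_{g_n}\cdots H_{g_1}$.
Here, for $g_i=T_{ij_1,e_1}\cdots T_{ij_r,e_r}$, we have
\[
 H_{g_i}=\sum_{N_i\ge h_1\ge\dots\ge h_r>N_{i-1}}\ \prod_{\nu=1}^r\frac1{(h_\nu-N_{j_\nu})^{e_\nu}},
\]
where $h_\nu=h_{\nu+1}$ is allowed only if $j_\nu>j_{\nu+1}$.

\begin{lem}\label{cone}
For $0\le i\le n$, the products $H_{g_i}\cdots H_{g_1}$, as functions on the integer points $0<N_1<\dots<N_i$, are linearly independent over $\R[N_1,\dots,N_i]$.
\end{lem}
\begin{proof}
We use induction on $i$, the case $i=0$ being trivial.
After the substitution $N_i=N_{i-1}+h$, a relation takes the form
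\begin{equation}\label{rel}
 \sum_{g_i,\,p}h^pH_{g_i}\cdot B_{g_i,p}(N_1,\dots,N_{i-1})=0\qquad(h\ge1).
\end{equation}
The sum is finite, and each $B_{g_i,p}$ is an $\R[N_1,\dots,N_{i-1}]$-linear combination of the products $H_{g_{i-1}}\cdots H_{g_1}$.

For fixed $h$, the sum $H_{g_i}$ is an element of $K:=\Q(N_1,\dots,N_{i-1})$ with no pole at the points under consideration.
As a sequence in $h$, it is one of the sums of Lemma \ref{indep}, with parameters $N_{i-1}-N_j$ $(0\le j<i)$.
Hence the sequences $h^pH_{g_i}$ in \eqref{rel} are linearly independent over $K$.
Their values at suitable positive integers $h$ therefore form a square matrix with non-zero determinant in $K$.
Let $D\in\Q[N_1,\dots,N_{i-1}]$ be the numerator of this determinant.

By \eqref{rel} and Cramer's rule, $D\cdot B_{g_i,p}$ vanishes at all integer points $0<N_1<\dots<N_{i-1}$.
Since $D\ne0$, the induction hypothesis shows that all polynomial coefficients of $B_{g_i,p}$ are zero.
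\end{proof}

Let $g$ be a monomial and $a\ge0$ an integer with $\deg g+a<k$.
For $\mu=N_1^{d_1}\cdots N_n^{d_n}$, define $\Psi_{g,a,\mu}\colon\cI_k\to\cI_a$ by
\begin{equation}\label{psi}
 \Psi_{g,a,\mu}(w):=\sum_{|\bl|=a}[\mu]\Bigl(\Delta^{2k}\langle w,g(X_{\bl})\rangle\Bigr)\cdot\operatorname{reg}\bl,
\end{equation}
where $[\mu]$ extracts the coefficient of $\mu$.
By Lemma \ref{pair}, only finitely many of these maps are non-zero.
Each is computed from the recursion \eqref{rec} by finitely many rational operations.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $w\in\cI_k$, and put $c_g:=\Delta^{2k}\langle w,g(\Phi)\rangle$.
Every index in $w$ has reduced weight less than $k$. By Lemma \ref{pair}, we therefore have
\[
 c_g=\sum_{0\le a<k-\deg g}\ \sum_\mu\zeta\bigl(\Psi_{g,a,\mu}(w)\bigr)\,\mu\in\R[N_1,\dots,N_n],
\]
and different values of $a$ contribute in different degrees.
Thus all $c_g$ vanish if and only if all $\zeta(\Psi_{g,a,\mu}(w))$ vanish.
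On the other hand, Proposition \ref{formula} gives
\[
 \Delta^{2k}\,\cO^{(n)}(w;-N)=\sum_{\deg g<k}c_g(N)H_g(N)
\]
for all integers $0<N_1<\dots<N_n$.
By Lemmas \ref{uniq} and \ref{cone}, $\cO^{(n)}(w)=0$ if and only if all $c_g$ vanish.
\end{proof}

\section{Open problems}
The relations in Theorems \ref{main1} and \ref{main2} are solutions of the explicit system \eqref{system}.
However, our count guarantees new solutions only in large weight, and we have no closed formula for them.

\begin{prob}
Find the smallest weight in which the double Ohno sums satisfy a relation that is not a linear combination of those in Theorem \ref{dor}.
Decide whether a single index $\bk\ne\bk^\dagger$ outside that theorem can satisfy $\cO^{(2)}(\bk)=\cO^{(2)}(\bk^\dagger)$.
\end{prob}

We do not determine the exact size of the error term in Theorem \ref{main1}.
By Theorem \ref{main2} (i), the base $1.995$ in its first assertion cannot be replaced by a number below $(1+\sqrt5)/2$.
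For $n\ge3$, a typical index of weight $k$ has reduced weight about $(1/2+2^{-n-1})k$, and the bound of Proposition \ref{count} then exceeds $2^k$.
Our argument thus gives no analog of Theorem \ref{main1} for these $n$.

\begin{prob}
Determine the exponential growth rate of $\dim_\Q\cO^{(n)}(\cI_k)$. In particular, decide whether it is less than $2$ for $n\ge3$.
\end{prob}

\end{document}
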